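\documentclass[10pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Bn}{B_{\mathrm{near}}}
\newcommand{\Bf}{B_{\mathrm{far}}}

\begin{document}

\title[One Stopping Time for Sparse T1]{One Stopping Time for the Sparse T1 Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacey and Mena showed that the $T1$ testing conditions on a Calder\'on-Zygmund operator $T$ imply
\[
|\ave{Tf,g}|\lesssim \Lambda(|f|,|g|)
\]
for a sparse form $\Lambda$. We prove their theorem by iterating a single Whitney decomposition. The only results assumed are the basic properties of the maximal function and of dyadic martingale differences.
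\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the theorem of Lacey and Mena \cite{LM}, which derives a sparse bound from the hypotheses of the David-Journ\'e $T1$ theorem \cite{DJ}. All cubes are selected by one stopping rule, and there is no need to estimate the $L^2$ norm of the operator first.

Write $\ave{f,g}=\int fg$, and let $T^*$ be the transpose of $T$. A \emph{Calder\'on-Zygmund operator} is a bounded operator $T$ on $L^2(\R^d)$ such that
\begin{equation}\label{e:kernel}
\ave{Tf,g}=\iint K(x,y)f(y)g(x)\,dy\,dx
\end{equation}
whenever $f,g\in C_c^\infty(\R^d)$ have disjoint supports, where for some $\mathcal K_T,\eta>0$,
\begin{gather}
\label{e:size}
|K(x,y)|\le \frac{\mathcal K_T}{|x-y|^d},\qquad x\ne y,\\
\label{e:smooth}
|K(x,y)-K(x',y)|\le \mathcal K_T\frac{|x-x'|^\eta}{|x-y|^{d+\eta}},\qquad 2|x-x'|<|x-y|,
\end{gather}
and $K(y,x)$ obeys \eqref{e:smooth} as well. By mollification, \eqref{e:kernel} extends to bounded functions with disjoint compact supports.

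Call a collection $\mathcal S$ of cubes \emph{sparse} if there are pairwise disjoint sets $E_S\subset S$ with $|E_S|>c|S|$, where $c>0$ depends only on $d$. (In \cite{LM} the sets may have bounded overlap, which is a weaker requirement.) The corresponding \emph{sparse form} is
\[
\Lambda(f,g)=\sum_{S\in\mathcal S}\ave{f}_S\ave{g}_S|S|,\qquad \ave{f}_S=\frac1{|S|}\int_S f .
\]

\begin{theorem}[Lacey-Mena]\label{t:main}
Let $T$ be a Calder\'on-Zygmund operator such that, for every cube $Q$ and every $|\phi|\le\one_Q$,
\begin{equation}\label{e:test}
|\ave{T\one_Q,\phi}|+|\ave{T\phi,\one_Q}|\le \mathbf T|Q|.
\end{equation}
Then to each pair $f,g$ of bounded functions with compact support there corresponds a sparse form $\Lambda$ with
\[
|\ave{Tf,g}|\le C_{d,\eta}(\mathcal K_T+\mathbf T)\,\Lambda(|f|,|g|).
\]
\end{theorem}

The proof takes one level set of the maximal function of $|f|+|g|+|T\one_R|+|T^*\one_R|$, localized to a cube $R$, and averages $f$ and $g$ over its Whitney cubes. Interactions of touching Whitney cubes are passed to the next step of a recursion. What remains differs by routine errors from the pairing of the two averaged functions. That pairing is the crucial term, and it is estimated by a telescoping sum in \S\ref{s:good}. The tools are (a) the weak $L^1$ bound for the maximal function, and (b) orthogonality of martingale differences. The cubes are described in \S\ref{s:cubes}, the argument is in \S\ref{s:proof}, and a few calculus estimates are left to \S\ref{s:lemmas}. Boundedness of $T$ on $L^2$ serves only to justify limits.

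Since $\Lambda(|f|,|g|)\le c^{-1}\int Mf\cdot Mg$, the theorem bounds the norm of $T$ on $L^p$, for $1<p<\infty$, by a multiple of $\mathcal K_T+\mathbf T$. Weak type and weighted consequences are discussed in \cite{LM}.

The original proof uses random grids and good cubes, a division of the Haar matrix into many cases, a weak type inequality for square functions with complexity, a second family of stopping cubes, and a universal sparse form. None of these appears below. One can also pass through a representation theorem, as in \cite{CDO,DP}. The most economical route that we know of in the literature has three stages. First prove the $T1$ theorem, say with Haar functions as in \cite{CJS}; this includes bounding paraproducts with $BMO$ symbols, by the John-Nirenberg and Carleson embedding theorems. Next deduce the weak $L^1$ inequality for $T$. Finally run the stopping time argument of Lerner and Ombrosi \cite{LO}, which refines those of \cite{Lacey,Lerner}. Here one stopping time does the work of all three stages, and $BMO$, Carleson measures and weak type estimates for $T$ are not needed. The longer route does yield a pointwise bound, and by recent work of Li \cite{Li}, who reduces the $T1$ theorem for Dini kernels to the classical one, it applies to rougher kernels. We do not pursue either extension.

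The individual devices have clear antecedents. Stopping on $T\one_R$, so that the paraproduct becomes a martingale transform, is from \cite{LM}. Recursion by a simultaneous Calder\'on-Zygmund decomposition on Whitney cubes is due to Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO}; see also \cite{BC}. Those papers truncate the kernel, and take $L^2$ bounds for the truncations as an input. The telescoping sum is that of Figiel \cite{Figiel} and Beylkin, Coifman and Rokhlin \cite{BCR}; see also \cite{AY}. Measuring its remainder in a fractional Sobolev seminorm recalls the work of Lemari\'e and Meyer on operators with $T1=0$, for which see \cite{Lemarie,MC}. Our contribution is the way these fit together. Splitting the form along touching cubes makes truncations unnecessary. The $L^2$ input is then needed for only one pair of bounded functions, and the same Whitney cubes allow us to estimate that pair directly.

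\section{Whitney Cubes}\label{s:cubes}

Cubes are half-open, with sides parallel to the axes. A cube $I$ has center $x_I$ and side length $\ell I$, and $tI$ is its concentric dilate. Let $\mathcal D_k$ be the standard dyadic cubes of side length $2^{-k}$, and let $E_k$ average over the cubes of $\mathcal D_k$. Put $D_0=E_0$ and, for $k\ge1$,
\[
D_k=E_k-E_{k-1},\qquad \Delta_If=\one_ID_kf\quad (I\in\mathcal D_{k-1}).
\]
Then $\|f\|_2^2=\sum_{k\ge0}\|D_kf\|_2^2$. Each $\Delta_If$ has integral zero and is constant on the children of $I$, so that $|I|^{1/2}\|\Delta_If\|_\infty\lesssim\|\Delta_If\|_2$.

Two cubes \emph{touch}, written $P\sim P'$, if their closures meet. If $I$ is dyadic, then $2I$ is the union of $4^d$ dyadic cubes $J$ of side length $\frac12\ell I$, which we call the \emph{tiles} of $I$. Each tile touches $I$, and satisfies $3J\subset 3I$ and $I\subset 5J$. We need this form of Whitney's lemma.

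\begin{lemma}\label{l:whitney}
Let $\Omega$ be an open set of finite measure, and let $\mathcal P$ be the maximal dyadic cubes $P$ with $3P\subset\Omega$. Then $\mathcal P$ partitions $\Omega$. Each $P\in\mathcal P$ touches at most $4^d$ members of $\mathcal P$, itself included, and their union $N_P$ satisfies
\[
2P\subset N_P\subset 5P .
\]
Moreover, $7P\not\subset\Omega$.
\end{lemma}

\begin{proof}
Every point of $\Omega$ lies in a dyadic cube whose triple is in $\Omega$, and such cubes have bounded size. So $\mathcal P$ partitions $\Omega$. The triple of the parent of $P$ is contained in $7P$ but not in $\Omega$.

A tile $J$ of $P$ has $3J\subset\Omega$, so it lies in a member of $\mathcal P$, and that member touches $P$. Thus $2P\subset N_P$. Conversely, any $P'\in\mathcal P$ touching $P$ meets a tile, and therefore contains it. Hence there are at most $4^d$ such $P'$, and $\ell P'\ge\frac12\ell P$. By symmetry $\ell P'\le 2\ell P$, which gives $P'\subset 5P$.
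\end{proof}

\section{The Proof of the Theorem}\label{s:proof}

We may assume that $\mathcal K_T+\mathbf T=1$ and, decreasing $\eta$ if necessary, that $\eta<1$. Implied constants depend only on $d$ and $\eta$. The hypotheses are unchanged by translations, by dilations, and by passing to $T^*$. Everything follows from this recursive estimate.

\begin{lemma}\label{l:step}
Let $Q$ be a dyadic cube, and let $f$ and $g$ be bounded functions vanishing off $5Q$ and $Q$, respectively. There are disjoint dyadic cubes $P\subset Q$, of total measure at most $\frac12|Q|$, and sets $N_P\subset 5P$, such that
\begin{equation}\label{e:step}
|\ave{Tf,g}|\le C_{d,\eta}\ave{|f|}_{5Q}\ave{|g|}_Q|Q|+\sum_P|\ave{T(f\one_{N_P}),g\one_P}| .
\end{equation}
\end{lemma}

To deduce Theorem~\ref{t:main}, translate so that $f$ and $g$ are supported in a dyadic cube $Q_0$. Apply the lemma on $Q_0$, then to each term of the sum in \eqref{e:step}, and so on. The functions are only ever multiplied by indicators. The cubes of the $n$th generation have total measure at most $2^{-n}|Q_0|$, so the sum left after $n$ steps is $O(2^{-n}|Q_0|\,\|T\|_{2\to2}\|f\|_\infty\|g\|_\infty)$, which tends to zero. With $S$ ranging over $Q_0$ and the cubes of all generations, we obtain
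\[
|\ave{Tf,g}|\lesssim\sum_S\ave{|f|}_{5S}\ave{|g|}_S|S|\le\sum_S\ave{|f|}_{5S}\ave{|g|}_{5S}|5S| .
\]
Remove from each $S$ the cubes of the next generation. The remaining sets are disjoint and have measure at least $\frac12|S|$, so the cubes $5S$ form a sparse collection.

We now prove Lemma~\ref{l:step}. It is trivial if $f$ or $g$ is zero. Otherwise, normalize so that $Q=[0,1)^d$ and $\ave{|f|}_R=\ave{|g|}_Q=1$, where $R=5Q$.

\subsection{The Stopping Cubes}
By \eqref{e:test}, the function
\[
h=|f|+|g|+\one_R\bigl(|T\one_R|+|T^*\one_R|\bigr)
\]
has $\|h\|_1\lesssim1$. Let $M$ be the uncentered maximal function over open cubes. For a large dimensional constant $\lambda$, the open set $\Omega=\{Mh>\lambda\}$ has measure at most $\frac12$. Take $\mathcal P$ and $N_P$ from Lemma~\ref{l:whitney}. Since $7P\not\subset\Omega$, we have
\begin{equation}\label{e:stop}
\ave{h}_{2^mP}\le\lambda,\qquad P\in\mathcal P,\ m\ge3 .
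\end{equation}

Let $\mathbb E\phi$ equal $\ave{\phi}_P$ on each $P\in\mathcal P$, and equal $\phi$ off $\Omega$. By \eqref{e:stop}, and because $h\le\lambda$ almost everywhere off $\Omega$, we have $\mathbb Eh\lesssim1$. Therefore the four functions
\[
u=\mathbb Ef,\qquad v=\mathbb Eg,\qquad b=\mathbb E(\one_RT\one_R),\qquad b^*=\mathbb E(\one_RT^*\one_R)
\]
are $O(1)$ in $L^\infty$. Each $P\in\mathcal P$ has $\ell P<1$, so it lies inside or outside each of $Q$ and $R$. Hence all four functions vanish off $R$, and $v$ vanishes off $Q$.

For bounded, compactly supported $\phi$ and $\psi$, define
\begin{equation}\label{e:Bnear}
\Bn(\phi,\psi)=\sum_{P\in\mathcal P}\ave{T(\phi\one_{N_P}),\psi\one_P}
=\sum_{P\in\mathcal P}\ave{T(\phi\one_P),\psi\one_{N_P}} .
\end{equation}
Both expressions equal $\sum_{P\sim P'}\ave{T(\phi\one_{P'}),\psi\one_P}$, which converges absolutely by Lemma~\ref{l:whitney} and the boundedness of $T$. Put $\Bf(\phi,\psi)=\ave{T\phi,\psi}-\Bn(\phi,\psi)$. By bilinearity,
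\begin{align}
\notag
\ave{Tf,g}-\Bn(f,g)&=\Bf(f,g)\\
\label{e:good}&=\ave{Tu,v}&&\text{(good)}\\
\label{e:near}&\quad-\Bn(u,v)&&\text{(near)}\\
\label{e:far}&\quad+\Bf(u,g-v)+\Bf(f-u,g).&&\text{(far)}
\end{align}
Only cubes $P\subset Q$ contribute to the first expression for $\Bn(f,g)$, and they give the sum in \eqref{e:step}. It remains to show that the good, near and far terms are $O(1)$.

\subsection{The Good Term}\label{s:good}
As $\ave{TE_ku,E_kv}\to\ave{Tu,v}$, the term \eqref{e:good} telescopes:
\[
\ave{Tu,v}=\ave{TE_0u,E_0v}+\sum_{k\ge1}\bigl(\ave{TE_ku,D_kv}+\ave{T^*E_{k-1}v,D_ku}\bigr).
\]
The first term is $O(1)$ by Lemma~\ref{l:test}, because $E_0v=\ave{v}_Q\one_Q$ and $E_0u$ vanishes off $5Q$. Letting $u_k$ stand for either $E_ku$ or $E_{k-1}u$, we will show that
\begin{equation}\label{e:half}
\sum_{k\ge1}|\ave{Tu_k,D_kv}|\lesssim1 .
\end{equation}
The same argument, with $(T^*,v,u,b^*)$ in place of $(T,u,v,b)$, handles the other half of the series.

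For $I\in\mathcal D_{k-1}$ with $I\subset R$, set $\chi_I=u_k-\ave{u}_I\one_R$. Summing over these $I$,
\begin{equation}\label{e:split}
\ave{Tu_k,D_kv}=\sum_I\ave{u}_I\ave{T\one_R,\Delta_Iv}+\sum_I\ave{T\chi_I,\Delta_Iv}.
\end{equation}

\subsubsection*{The Paraproduct}
The function $\Delta_Iv$ is constant on each $P\in\mathcal P$. Indeed, it is zero if $I\subset P$, and otherwise $P$ is disjoint from $I$ or inside a child of $I$. Hence $\ave{T\one_R,\Delta_Iv}=\ave{b,\Delta_Iv}=\ave{\Delta_Ib,\Delta_Iv}$. The first sums in \eqref{e:split}, for all $k$ together, thus contribute at most
\[
\|u\|_\infty\sum_I\|\Delta_Ib\|_2\|\Delta_Iv\|_2\le\|u\|_\infty\|b\|_2\|v\|_2\lesssim1 .
\]

\subsubsection*{The Remainder}
We use the notation
\begin{equation}\label{e:notation}
\rho_I(y)=\frac{(\ell I)^\eta}{(\ell I+|y-x_I|)^{d+\eta}},\qquad
[\phi]_I^2=\int_I\int_{\R^d}\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{d+\eta}}\,dy\,dx,
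\end{equation}
and write $[\phi]$ for the seminorm in which $I$ is replaced by $\R^d$. Note that $\int\rho_I\lesssim1$, that $|I|\rho_I\gtrsim1$ on $2I$, and that $\rho_I(y)\lesssim(\ell I)^\eta|x-y|^{-d-\eta}$ for $x\in I$.

The function $\chi_I$ is constant on each tile $J$ of $I$, and $I\subset5J$. Apply Lemma~\ref{l:test} on each tile, and Lemma~\ref{l:off} outside $2I$. This gives the first line below.
\begin{align*}
|\ave{T\chi_I,\Delta_Iv}|
&\lesssim\|\Delta_Iv\|_\infty|I|\int\rho_I|\chi_I|\\
&\le\|\Delta_Iv\|_\infty\int_I\int_{\R^d}\rho_I(y)|u_k(x)-u_k(y)|\,dy\,dx\\
&\lesssim2^{-k\eta/2}\|\Delta_Iv\|_2\,[u_k]_I .
\end{align*}
The second line holds because $\chi_I=(u_k-\ave{u_k}_I)\one_R$, and the third is the Cauchy-Schwarz inequality.

By Cauchy-Schwarz in $I$, the second sum in \eqref{e:split} is $O(2^{-k\eta/2}[u_k]\,\|D_kv\|_2)$. The triangle inequality and Lemma~\ref{l:bern} give
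\[
[u_k]\le\sum_{j=0}^k[D_ju]\lesssim\sum_{j=0}^k2^{j\eta/2}\|D_ju\|_2 .
\]
So the remainders contribute at most a multiple of
\[
\sum_{0\le j\le k}2^{-(k-j)\eta/2}\|D_ju\|_2\|D_kv\|_2\lesssim\|u\|_2\|v\|_2\lesssim1 ,
\]
where we applied Cauchy-Schwarz for each fixed value of $k-j$. This proves \eqref{e:half}.

\subsection{The Near Term}
In \eqref{e:near}, the function $v$ is constant on each $P$, and $N_P\subset5P$. By Lemma~\ref{l:test},
\[
|\Bn(u,v)|\le\|v\|_\infty\sum_{P\in\mathcal P}|\ave{T(u\one_{N_P}),\one_P}|\lesssim\sum_{P\in\mathcal P}|P|\le\tfrac12 .
\]

\subsection{The Far Terms}
The functions $g-v$ and $f-u$ vanish off $\Omega$, and have integral zero on each $P\in\mathcal P$. By the two expressions in \eqref{e:Bnear}, the terms \eqref{e:far} add up to
\[
\sum_{P\in\mathcal P}\ave{T(u\one_{\R^d\setminus N_P}),(g-v)\one_P}
+\sum_{P\in\mathcal P}\ave{T^*(g\one_{\R^d\setminus N_P}),(f-u)\one_P}.
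\]
Since $2P\subset N_P$, Lemma~\ref{l:off} applies to every summand. We have $\int\rho_P|u|\lesssim1$ because $u$ is bounded, and by \eqref{e:stop},
\[
\int\rho_P|g|\lesssim\sum_{m\ge3}2^{-m\eta}\ave{h}_{2^mP}\lesssim1 .
\]
The far terms are therefore at most a multiple of $\|g-v\|_1+\|f-u\|_1\lesssim1$. This finishes the proof of Lemma~\ref{l:step}, and of the theorem. \qed

\section{Lemmas}\label{s:lemmas}

Three estimates were used above. We keep the normalizations of \S\ref{s:proof} and the notation \eqref{e:notation}.

\subsection*{Boundary Estimates}
The first two come from one computation. As $0<\eta<1$, every cube $J$ satisfies
\begin{equation}\label{e:boundary}
\int_J\int_{\R^d\setminus J}\frac{dy\,dx}{|x-y|^{d+\eta}}
\lesssim\int_J\frac{dx}{\operatorname{dist}(x,\partial J)^\eta}\lesssim(\ell J)^{-\eta}|J| .
\end{equation}

\begin{lemma}\label{l:test}
If $\phi$ is bounded and vanishes off $5J$, then
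\[
|\ave{T\one_J,\phi}|+|\ave{T\phi,\one_J}|\lesssim\|\phi\|_\infty|J| .
\]
\end{lemma}

\begin{proof}
For $\phi\one_J$ this is \eqref{e:test}. For $x,y\in5J$, the size condition gives $|K(x,y)|\lesssim(\ell J)^\eta|x-y|^{-d-\eta}$. So \eqref{e:kernel} and \eqref{e:boundary} prove the bound for $\phi\one_{5J\setminus tJ}$, uniformly in $t>1$. Let $t\downarrow1$.
\end{proof}

\begin{lemma}\label{l:bern}
If $w\in L^2$ is constant on the cubes of $\mathcal D_j$, then $[w]\lesssim2^{j\eta/2}\|w\|_2$.
\end{lemma}

\begin{proof}
Only points $x,y$ in different cubes of $\mathcal D_j$ contribute to $[w]$. By symmetry and \eqref{e:boundary},
\[
[w]^2\le4\sum_{J\in\mathcal D_j}|\ave{w}_J|^2\int_J\int_{\R^d\setminus J}\frac{dy\,dx}{|x-y|^{d+\eta}}\lesssim2^{j\eta}\|w\|_2^2 . \qedhere
\]
\end{proof}

\subsection*{The Off-Diagonal Estimate}
The last one is standard, and holds equally for $T^*$.

\begin{lemma}\label{l:off}
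Let $\phi$ and $\psi$ be bounded with compact support. If $\phi$ vanishes on $2I$, while $\psi$ vanishes off $I$ and has integral zero, then
\[
|\ave{T\phi,\psi}|\lesssim\|\psi\|_1\int\rho_I|\phi| .
\]
\end{lemma}

\begin{proof}
In \eqref{e:kernel} we may replace $K(x,y)$ by $K(x,y)-K(x_I,y)$. For $x\in I$ and $y\notin2I$, both $|x-y|$ and $|x_I-y|$ are comparable to $\ell I+|y-x_I|$. If $|x-y|>2|x-x_I|$, then \eqref{e:smooth} shows that the difference of kernels is $O(\rho_I(y))$. If not, then $|x-y|\simeq\ell I$, and \eqref{e:size} gives the same bound.
\end{proof}

\end{document}
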